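# A short proof that derived equivalences of K3 surfaces preserve orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huybrechts, Macrì and Stellari proved that every derived equivalence of complex projective K3 surfaces preserves the orientation of the positive directions of the Mukai lattice. We give a short proof that does not deform the equivalence. We deform only one morphism, the image of $\mathcal O_C\to\mathcal O_x$, where $x$ is a point on an ample curve $C$. Over a suitable twisted formal deformation of the surface, its source and target become shifts of torsion sheaves. Nakayama's lemma shows that the two shifts agree, and this determines the orientation.

## 1. Introduction

Let $X$ be a complex projective K3 surface, with bounded derived category $D^b(X)$ and Mukai lattice $\widetilde H(X,\mathbb Z)=H^0\oplus H^2\oplus H^4$. The Mukai vector $v=\mathrm{ch}\sqrt{\mathrm{td}_X}$ satisfies $\chi(A,B)=-\langle v(A),v(B)\rangle$. The lattice has signature $(4,20)$. Its positive directions are oriented by
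$$\operatorname{Re}\sigma,\quad \operatorname{Im}\sigma,\quad 1-\omega^2/2,\quad \omega, \tag{1}$$
where $\sigma\neq0$ is a holomorphic two-form and $\omega$ is a Kähler class. All equivalences are exact and $\mathbb C$-linear.

We use two results that predate the orientation theorem.

**(A)** (Mukai [Mu2], Orlov [Or].) An equivalence $\Phi:D^b(X)\to D^b(Y)$ of projective K3 surfaces induces a Hodge isometry $\Phi^H$ of Mukai lattices, with $v\circ\Phi=\Phi^H\circ v$.

**(B)** (Hosono–Lian–Oguiso–Yau [HLOY], Ploog [Pl]; see [Hu, Cor. 10.13] or [HS, Thm. 0.1].) Every orientation-preserving Hodge isometry $\widetilde H(X,\mathbb Z)\to\widetilde H(Y,\mathbb Z)$ is induced by an equivalence.

We prove the converse of (B), which was conjectured by Szendrői [Sz].

**Theorem 1** (Huybrechts–Macrì–Stellari [HMS2]). *For every equivalence $\Phi:D^b(X)\to D^b(Y)$ of complex projective K3 surfaces, $\Phi^H$ preserves the orientation. Consequently, the image of $\operatorname{Aut}D^b(X)$ in $\mathrm O(\widetilde H(X,\mathbb Z))$ is the group of orientation-preserving Hodge isometries.*

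### Previous proofs

I know of two proofs, and both deform the Fourier–Mukai kernel.

The original proof [HMS2] deforms one surface along a formal twistor space. It constructs matching deformations of the other surface and of the kernel, controlling the obstructions with relative Hochschild (co)homology. It then studies the categorical general fibre [HMS3] by means of spherical objects and stability conditions [HMS1].

Reinecke's proof [Re], which also covers twisted K3 surfaces, uses algebraic families. It deforms the kernel twice, using moduli stacks of twisted complexes, a Hilbert stack, and a dense collection of divisors in a moduli space of K3 surfaces. This reduces the problem to twisted K3 surfaces without spherical objects, for which the theorem is quoted from [HMS1, Cor. 3.19].

### What is new

We deduce Theorem 1 from the following statement about a single morphism on a single surface. An object $A$ is called *simple* if $\operatorname{Hom}(A,A)=\mathbb C$.

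**Proposition 2.** *Let $E,P\in D^b(X)$ be simple objects with $v(P)=(0,0,1)$ and $v(E)=(0,\ell,*)$, where $\ell^2>0$. Suppose that*

1. *$\operatorname{Ext}^p(E,P)=0$ for $p<0$;*
2. *there is a nonzero $u:E\to P$ such that $u^*:\operatorname{Ext}^1(P,P)\to\operatorname{Ext}^1(E,P)$ is surjective.*

*Then $\ell$ is effective.*

This proposition and the resulting proof of Theorem 1 are the contribution of this paper. The saving comes from the fact that a simple object has a one-dimensional obstruction space, controlled by its determinant, whereas the kernel of an equivalence has a 22-dimensional one. The proof of Proposition 2 uses no kernels, Hochschild theory, stability conditions, spherical objects or moduli spaces. It also uses no previously known case of Theorem 1.

Several ideas are borrowed. The reduction to the isometry $\iota$ below and the passage to a formal general fibre are from [HMS2]. The use of Brauer classes to remove unwanted objects is from [HMS1] and [Re]. Lemma 5 is a variant of a spectral sequence argument going back to Mukai [Mu2]. Section 5 uses the twisting cochains of Toledo and Tong [TT] and the trace argument of Mukai [Mu1] and Artamkin. A general form of that argument is in [LO]; we prove the case we need directly.

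## 2. Proposition 2 implies Theorem 1

The Hodge isometry $\iota(r,c,s)=(r,-c,s)$ of $\widetilde H(X,\mathbb Z)$ negates three of the vectors (1), so it reverses the orientation. Suppose that $\Phi^H$ also reverses it. By (B), $\Phi^H\iota=\Psi^H$ for some equivalence $\Psi$. Then the autoequivalence $\Theta=\Psi^{-1}\Phi$ of $D^b(X)$ induces $\iota$.

Choose a smooth ample curve $C\subset X$ and a point $x\in C$. The sheaves $\mathcal O_C$ and $\mathcal O_x$ are simple, and there are no negative Ext groups between them. Let $\mathfrak m\subset\mathcal O_{X,x}$ be the maximal ideal and $I\subset\mathfrak m$ the ideal of $C$. The restriction $\mathcal O_C\to\mathcal O_x$ induces a map
$$\operatorname{Ext}^1(\mathcal O_x,\mathcal O_x)=(\mathfrak m/\mathfrak m^2)^*\longrightarrow (I/\mathfrak mI)^*=\operatorname{Ext}^1(\mathcal O_C,\mathcal O_x),$$
which is surjective because $C$ is smooth at $x$.

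Equivalences preserve all these properties. So Proposition 2 applies to $E=\Theta(\mathcal O_C)$ and $P=\Theta(\mathcal O_x)$, with $\ell=-[C]$. It says that $-[C]$ is effective, which is absurd. The second assertion of Theorem 1 follows from the first and (B). ∎

The rest of the paper proves Proposition 2.

## 3. A twisted formal deformation

Put $R=\mathbb C[[t]]$ and $K=\mathbb C((t))$. A bar denotes reduction modulo $t$. We identify line bundles on $X$ with their first Chern classes.

### Deforming the surface

The pairing $H^1(T_X)\times H^1(\Omega_X)\to H^2(\mathcal O_X)\cong\mathbb C$ is perfect, and $\operatorname{Pic}X$ is countable. We can therefore choose first $\kappa\in H^1(T_X)$ and then $\beta\in H^2(\mathcal O_X)$ such that
$$\{c\in\operatorname{Pic}(X)_{\mathbb Q}:\kappa\cdot c=0\}=\mathbb Q\ell,\qquad \beta\notin\kappa\cdot\operatorname{Pic}(X)_{\mathbb Q}. \tag{2}$$

We recall two standard facts [Se, Thm. 3.3.11]. The obstruction to extending a line bundle $c$ to the first-order deformation $\kappa$ is $\kappa\cdot c$. The obstructions to deforming the pair $(X,\ell)$ lie in $H^2(\mathrm{At}_\ell)$, where $0\to\mathcal O_X\to\mathrm{At}_\ell\to T_X\to0$ is the Atiyah extension. This group vanishes, since $H^2(T_X)=0$ and $\ell:H^1(T_X)\to H^2(\mathcal O_X)$ is onto.

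So there is a flat formal deformation $\mathcal X=(X,\mathcal O)$ over $R$, with first-order class $\kappa$, to which $\ell$ extends. We use the Zariski topology and write $X_n=(X,\mathcal O/t^n)$. As $H^1(\mathcal O_X)=0$, the restriction $\operatorname{Pic}X_n\to\operatorname{Pic}X$ is injective. Hence:

$(\ast)$ *Every line bundle on $X_n$ whose restriction to $X$ has class $0$ or $\ell$ extends to $X_{n+1}$.*

### The twist

Cover $X$ by three affine open sets $U_0,U_1,U_2$, the complements of three hyperplane sections with no common point. Write $U_I=\bigcap_{i\in I}U_i$. Represent $\beta$ by a Čech cocycle, that is, by a function on $U_{012}$. Lift this function to $\tilde\beta\in\mathcal O(U_{012})$ and put $\alpha=1+t\tilde\beta$.

A *twisted sheaf* $F$ consists of $\mathcal O|_{U_i}$-modules $F_i$ and isomorphisms $\phi_{ij}:F_j\to F_i$ over $U_{ij}$, for $i<j$, such that
$$\phi_{01}\phi_{12}=\alpha\,\phi_{02}.$$
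It is *coherent* or *locally free* if the $F_i$ are. We call it *flat* if $t$ acts injectively.

Over each $U_i$, twisted sheaves are equivalent to ordinary $\mathcal O$-modules. They form an abelian category with enough injectives, and $\mathcal Hom$ between two of them is an ordinary sheaf. The usual formalism of derived functors therefore applies. Since $\bar\alpha=1$, a twisted sheaf killed by $t$ is just an $\mathcal O_X$-module.

**Lemma 3.** *If $F$ is a flat coherent twisted sheaf, then $\bar F$ has rank zero and $c_1(\bar F)\in\mathbb Q\ell$.*

*Proof.* Let $r$ be the rank of $\bar F$. The rings $\mathcal O(U_i)$ are regular, so each $F_i$ has a finite locally free resolution. By flatness, it remains a resolution modulo $t$. Thus the line bundles $\det F_i$ lift $\det\bar F|_{U_i}$, and
$$\det\phi_{01}\,\det\phi_{12}=\alpha^r\det\phi_{02}.$$
Modulo $t^2$, this says that the obstruction $\kappa\cdot c_1(\bar F)$ to extending $\det\bar F$ equals $\pm r\beta$. Now apply (2). ∎

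## 4. Simple complexes become sheaves

By a *family* we mean a bounded complex $\mathcal A$ of flat twisted sheaves with coherent cohomology. Its reduction $\bar{\mathcal A}$ defines an object of $D^b(X)$. We put
$$F^i(\mathcal A)=\mathcal H^i(\mathcal A)/(t\text{-power torsion}),$$
which is a flat coherent twisted sheaf. Ext groups of families are taken in the derived category of twisted sheaves, and we write $\operatorname{Ext}^p_K=\operatorname{Ext}^p\otimes_RK$. The next lemma collects the usual base change statements.

**Lemma 4.** *Let $\mathcal A$ and $\mathcal B$ be families.*

*(a) We have $\dim_K\operatorname{Ext}^p_K(\mathcal A,\mathcal B)\le\dim_{\mathbb C}\operatorname{Ext}_X^p(\bar{\mathcal A},\bar{\mathcal B})$, and the alternating sums of the two sides are equal.*

*(b) If $\operatorname{Ext}_X^{-1}(\bar{\mathcal A},\bar{\mathcal B})=0$, then $\operatorname{Hom}(\mathcal A,\mathcal B)$ is torsion-free over $R$.*

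*(c) We have $v(\bar{\mathcal A})=\sum_i(-1)^iv\big(\overline{F^i(\mathcal A)}\big)$.*

*Proof.* The sheaves $\mathcal Ext^q(\mathcal A,\mathcal B)$ are ordinary coherent sheaves on $\mathcal X$. Coherent sheaves on a proper formal $R$-scheme have finitely generated cohomology [EGA, 3.4.2]. Hence $\operatorname{Ext}^p(\mathcal A,\mathcal B)$ is a finitely generated $R$-module, say of rank $e_p$ and with $\tau_p$ nonzero cyclic torsion summands.

Apply $\operatorname{Ext}^*(\mathcal A,-)$ to $0\to\mathcal B\xrightarrow{t}\mathcal B\to\bar{\mathcal B}\to0$. By adjunction, $\operatorname{Ext}^p(\mathcal A,\bar{\mathcal B})=\operatorname{Ext}_X^p(\bar{\mathcal A},\bar{\mathcal B})$. The long exact sequence gives
$$\dim\operatorname{Ext}^p_X(\bar{\mathcal A},\bar{\mathcal B})=e_p+\tau_p+\tau_{p+1},$$
which proves (a) and (b).

For a coherent twisted sheaf $H$, put $\nu(H)=v(H/tH)-v(\ker t|_H)$. The cohomology sequence of $0\to\mathcal A\xrightarrow{t}\mathcal A\to\bar{\mathcal A}\to0$ gives $v(\bar{\mathcal A})=\sum(-1)^i\nu(\mathcal H^i(\mathcal A))$. By the snake lemma, $\nu$ is additive. It vanishes on sheaves killed by $t$, hence on those killed by a power of $t$. This proves (c). ∎

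A coherent $t$-power torsion sheaf is killed by a single power of $t$, so it does not contribute to $\operatorname{Ext}_K$. The standard spectral sequence for Ext groups of bounded complexes therefore becomes
$$E_2^{p,q}=\bigoplus_i\operatorname{Ext}^p_K\big(F^i(\mathcal A),F^{i+q}(\mathcal B)\big)\ \Longrightarrow\ \operatorname{Ext}^{p+q}_K(\mathcal A,\mathcal B). \tag{3}$$
By Lemma 4(a), it is concentrated in the columns $0\le p\le2$.

**Lemma 5.** *Let $\mathcal A$ be a family such that $\bar{\mathcal A}$ is simple and $v(\bar{\mathcal A})\neq0$. Then exactly one of the sheaves $F^i=F^i(\mathcal A)$ is nonzero.*

*Proof.* Some $F^i$ is nonzero by Lemma 4(c). Take $\mathcal B=\mathcal A$ in (3). The abutment in degree zero has dimension at most one by Lemma 4(a), and the identity gives a nonzero element of $E_\infty^{0,0}$. So $\dim E_\infty^{0,0}=1$ and $E_\infty^{1,-1}=0$. No differential enters or leaves the column $p=1$. Hence $\operatorname{Ext}^1_K(F^i,F^{i-1})=0$ for all $i$.

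By Lemma 3, the $\bar F^i$ are torsion sheaves. Their first Chern classes are effective or zero, and lie in $\mathbb Q\ell$. They therefore lie on a single ray, and have nonnegative intersection numbers because $\ell^2>0$. Lemma 4(a) and Riemann–Roch give
$$\dim\operatorname{Hom}_K(F^i,F^{i-1})+\dim\operatorname{Ext}^2_K(F^i,F^{i-1})=\chi(\bar F^i,\bar F^{i-1})=-c_1(\bar F^i)\cdot c_1(\bar F^{i-1})\le0.$$
Thus $E_2^{2,-1}=0$, and so $E_2^{0,0}=E_\infty^{0,0}$ is one-dimensional. Each nonzero $F^i$ contributes its identity to $E_2^{0,0}=\bigoplus_i\operatorname{Hom}_K(F^i,F^i)$, so there is only one. ∎

## 5. Lifting the morphism

**Lemma 6.** *There is a morphism of families $f:\mathcal E\to\mathcal P$ whose reduction is isomorphic to $u:E\to P$ in $D^b(X)$.*

*Proof.* Represent $E$ and $P$ by bounded complexes of vector bundles. We lift their Čech resolutions as graded sheaves, and then correct the differentials and the morphism order by order.

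**Setup.** Since $U_i$ is affine, the graded bundle $E|_{U_i}$ lifts to a graded locally free twisted sheaf $V_i$ on $U_i$. For $I=(i_0<\dots<i_p)$, let $j_I:U_I\to X$ be the inclusion. Put
$$\mathcal E=\bigoplus_I j_{I*}(V_{i_0}|_{U_I})[-p].$$
This graded twisted sheaf is flat. As the $j_I$ are affine, its reduction is the graded sheaf underlying the Čech resolution of $E$.

A *cochain* is a collection $b$ of maps $b_{i_0\dots i_p}:V_{i_p}\to V_{i_0}$ of twisted sheaves over $U_{i_0\dots i_p}$. A component of internal degree $q$ has total degree $p+q$. It acts on sections $s=(s_I)$ of $\mathcal E$ by the cup product
$$(bs)_{i_0\dots i_{p+r}}=(-1)^{qr}\,b_{i_0\dots i_p}\,s_{i_p\dots i_{p+r}}.$$
The cochains form a $t$-adically complete, $t$-torsion-free algebra of operators on $\mathcal E$. As the $U_I$ are affine, its reduction is the algebra of Čech cochains of $\mathcal Hom^\bullet(E,E)$.

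Define one more operator $\partial$ by
$$(\partial s)_i=0,\qquad(\partial s)_{ij}=-s_i,\qquad(\partial s)_{012}=s_{01}-s_{02}.$$
Then $\partial^2=0$. For a cochain $b$, the graded commutator $[\partial,b]$ is the cochain whose only component is $[\partial,b]_{012}=-b_{02}$.

We consider operators $D=\partial+a$, where $a$ is a cochain of degree one whose components $a_i=d_i$, $a_{ij}=g_{ij}$ and $a_{012}=h$ satisfy
$$\bar d_i=d_E,\qquad \bar g_{ij}=\mathrm{id},\qquad \bar h=0.$$
For such $D$, the reduction $\bar D$ is the differential of the Čech resolution of $E$. Likewise $[\bar D,-]$ is the total Čech differential of $\mathcal Hom^\bullet(E,E)$, whose cohomology is $\operatorname{Ext}^*(E,E)$. The square $D^2$ is the cochain with components
$$d_i^2,\qquad g_{ij}d_j-d_ig_{ij},\qquad g_{01}g_{12}-g_{02}+d_0h+hd_2. \tag{4}$$

In the same way, $P$ gives a graded sheaf $\mathcal P$ with operators $D'$. Cochains from $\mathcal E$ to $\mathcal P$ are defined similarly, and their reductions compute $\operatorname{Ext}^*(E,P)$.

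**Step 1: correcting a differential.** Suppose that $D^2=t^no$ for a cochain $o$, with $n\ge1$. Since $D$ commutes with $D^2$, the reduction $\bar o$ is a cocycle. We claim that its class in $\operatorname{Ext}^2(E,E)$ is zero.

The trace $\operatorname{Ext}^2(E,E)\to H^2(\mathcal O_X)$ is Serre dual to $H^0(\mathcal O_X)\to\operatorname{Hom}(E,E)$. It is therefore an isomorphism, because $E$ is simple. It sends $[\bar o]$ to the class of $\operatorname{str}\bar o_{012}$, where $\operatorname{str}$ is the alternating sum of traces. We show that this class vanishes.

For graded bundles, write $\det$ for the alternating product of determinants. Since $\alpha^{\operatorname{rk}E}=1$, each $\det V_i$ is an *ordinary* line bundle on $U_i$. The $g_{ij}$ are invertible and induce isomorphisms $\det g_{ij}$ between these line bundles.

On $U_{012}$, put $k=hg_{02}^{-1}$ and $w=d_0k+kd_0$. The expressions (4) are divisible by $t^n$, and $k$ is divisible by $t$. So modulo $t^{n+1}$ we have
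$$g_{01}g_{12}g_{02}^{-1}\equiv(1-w)(1+t^n\bar o_{012}),\qquad d_0w-wd_0=d_0^2k-kd_0^2\equiv0.$$
By the second congruence, $w^m\equiv[d_0,kw^{m-1}]$ for all $m\geq1$. A graded commutator has zero supertrace, so
$$\det(1-w)=\exp\Big(-\sum_{m\ge1}\operatorname{str}(w^m)/m\Big)\equiv1.$$
The first congruence now gives
$$\det g_{01}\,\det g_{12}\,(\det g_{02})^{-1}\equiv1+t^n\operatorname{str}\bar o_{012}\pmod{t^{n+1}}.$$
Thus the $\det V_i$ glue to a line bundle on $X_n$ that lifts $\det E$, and $[\operatorname{str}\bar o_{012}]$ is the obstruction to extending it to $X_{n+1}$. This obstruction vanishes by $(\ast)$, which proves the claim.

Write $\bar o=[\bar D,\bar b]$ for a cochain $b$ of degree one. Then $(D-t^nb)^2\equiv0\pmod{t^{n+1}}$. The same argument applies to $D'$, since $P$ is simple, of rank zero and with trivial determinant.

**Step 2: correcting the morphism.** Choose $D$ and $D'$ as in the setup. Lift a Čech cocycle representing $u$ to a cochain $f:\mathcal E\to\mathcal P$ of degree zero. Then for $n=1$ we have
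$$D^2\equiv0,\qquad D'^2\equiv0,\qquad D'f-fD\equiv0\pmod{t^n}. \tag{5}$$

Suppose that (5) holds for some $n\ge1$. By Step 1, we may change $D$ and $D'$ by multiples of $t^n$ so that their squares vanish modulo $t^{n+1}$. Write $D'f-fD=t^nc$. The identity
$$t^n(D'c+cD)=D'^2f-fD^2$$
shows that $\bar c$ is a cocycle, so it defines a class in $\operatorname{Ext}^1(E,P)$. Since $u^*$ is surjective, we can write
$$\bar c=\bar z\bar f+\bar D'\bar b-\bar b\bar D.$$
Here $b:\mathcal E\to\mathcal P$ is a cochain of degree zero, and $z:\mathcal P\to\mathcal P$ is a cochain of degree one with $[\bar D',\bar z]=0$. Replacing $D'$ by $D'-t^nz$ and $f$ by $f-t^nb$ gives (5) for $n+1$.

The corrections converge $t$-adically. In the limit we obtain complexes $(\mathcal E,D)$ and $(\mathcal P,D')$, and a chain map $f$ lifting $u$.

**Step 3: coherence.** Over $U_i$, the projection $s\mapsto s_i$ is a surjective chain map $\mathcal E|_{U_i}\to(V_i,d_i)$. Filter its kernel by the cardinality of $I\setminus\{i\}$. The associated graded complex is a direct sum over the nonempty sets $J$ not containing $i$. The piece for $J$ consists of the two summands indexed by $J$ and $J\cup\{i\}$.

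Over $U_i$, the component of $D$ between these two summands is $g_{i,\min J}$ if $i<\min J$, and $\pm\mathrm{id}$ otherwise. Each piece is thus a shifted cone of an isomorphism, so the kernel is acyclic. Hence $\mathcal E|_{U_i}$ is quasi-isomorphic to $(V_i,d_i)$ and has coherent cohomology. The same holds for $\mathcal P$. ∎

## 6. Proof of Proposition 2

Take $f:\mathcal E\to\mathcal P$ as in Lemma 6. By Lemma 5, there are unique integers $m$ and $n$ such that $F=F^m(\mathcal E)$ and $G=F^n(\mathcal P)$ are nonzero. Lemma 4(c) gives
$$(0,\ell,*)=(-1)^m\,v(\bar F),\qquad(0,0,1)=(-1)^n\,v(\bar G).$$
The first equality shows that $(-1)^m\ell$ is effective. The second shows that $\bar G$ is zero-dimensional of length $(-1)^n$. So $n$ is even and $\bar G\cong\mathcal O_y$ for a point $y\in X$. It remains to prove that $m=n$.

The spectral sequence (3) gives
$$\operatorname{Ext}^p_K(\mathcal E,\mathcal P)\cong\operatorname{Ext}_K^{p+m-n}(F,G). \tag{6}$$
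We compare the lowest nonzero degrees of the two sides.

By hypothesis 1 and Lemma 4(a), the left side vanishes for $p<0$. By Lemma 4(b), the module $\operatorname{Hom}(\mathcal E,\mathcal P)$ is torsion-free. It contains $f$, which is nonzero because $u$ is. So the lowest nonzero degree of $\operatorname{Ext}^*_K(\mathcal E,\mathcal P)$ is $0$.

For the right side, trivialize the twist near $y$ and let $A=\mathcal O_{\mathcal X,y}$. By Nakayama's lemma, $G$ is supported at $y$. Its stalk $G_y$ equals its module of sections over an affine neighbourhood, and so is $t$-adically complete. As $G_y$ is flat with reduction $\mathbb C$, it is free of rank one over $R$. Thus $G_y\cong A/\mathfrak p\cong R$ for a prime ideal $\mathfrak p$ with residue field $K$. The sheaves $\mathcal Ext^q(F,G)$ are supported at $y$, so
$$\operatorname{Ext}^q_K(F,G)=\operatorname{Ext}^q_A(F_y,A/\mathfrak p)\otimes_RK=\operatorname{Ext}^q_{A_{\mathfrak p}}\big((F_y)_{\mathfrak p},K\big).$$
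By (6), one of these groups is nonzero, so $(F_y)_{\mathfrak p}\ne0$. By Nakayama's lemma, this finitely generated module surjects onto the residue field $K$. So the lowest nonzero degree of $\operatorname{Ext}^*_K(F,G)$ is also $0$.

Now (6) forces $m=n$. Hence $m$ is even and $\ell$ is effective. This proves Proposition 2, and with it Theorem 1. ∎

## References

[EGA] A. Grothendieck, *Éléments de géométrie algébrique III, première partie*, Publ. Math. IHÉS 11 (1961).

[HLOY] S. Hosono, B. H. Lian, K. Oguiso, S.-T. Yau, *Autoequivalences of derived category of a K3 surface and monodromy transformations*, J. Algebraic Geom. 13 (2004), 513–545.

[Hu] D. Huybrechts, *Fourier–Mukai transforms in algebraic geometry*, Oxford University Press, 2006.

[HMS1] D. Huybrechts, E. Macrì, P. Stellari, *Stability conditions for generic K3 categories*, Compositio Math. 144 (2008), 134–162.

[HMS2] D. Huybrechts, E. Macrì, P. Stellari, *Derived equivalences of K3 surfaces and orientation*, Duke Math. J. 149 (2009), 461–507; arXiv:0710.1645.

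[HMS3] D. Huybrechts, E. Macrì, P. Stellari, *Formal deformations and their categorical general fibre*, Comment. Math. Helv. 86 (2011), 41–71.

[HS] D. Huybrechts, P. Stellari, *Proof of Căldăraru's conjecture*, Adv. Stud. Pure Math. 45 (2006), 31–42; arXiv:math/0411541.

[LO] M. Lieblich, M. Olsson, *Deformation theory of perfect complexes and traces*, Ann. K-Theory 7 (2022), no. 4.

[Mu1] S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984), 101–116.

[Mu2] S. Mukai, *On the moduli space of bundles on K3 surfaces, I*, in: Vector Bundles on Algebraic Varieties, Oxford University Press, 1987, 341–413.

[Or] D. Orlov, *Equivalences of derived categories and K3 surfaces*, J. Math. Sci. 84 (1997), 1361–1381.

[Pl] D. Ploog, *Groups of autoequivalences of derived categories of smooth projective varieties*, PhD thesis, Berlin, 2005.

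[Re] E. Reinecke, *Autoequivalences of twisted K3 surfaces*, Compositio Math. 155 (2019), 912–937; arXiv:1711.00846.

[Se] E. Sernesi, *Deformations of algebraic schemes*, Grundlehren Math. Wiss. 334, Springer, 2006.

[Sz] B. Szendrői, *Diffeomorphisms and families of Fourier–Mukai transforms in mirror symmetry*, in: Applications of Algebraic Geometry to Coding Theory, Physics and Computation, Kluwer, 2001, 317–337.

[TT] D. Toledo, Y. L. L. Tong, *Duality and intersection theory in complex manifolds, I*, Math. Ann. 237 (1978), 41–77.
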